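# A short proof of the friction limit for the leukocyte rolling equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milišić and Schmeiser proved that a nonlinear delay equation for rolling cells converges to a friction law as the bond lifetime $\varepsilon$ tends to zero. They treated smooth and piecewise smooth convex potentials by separate arguments. We give one elementary proof for both cases, by differentiating the running maximum of the error. It also gives their large-time theorems. In the nonsmooth case it allows arbitrary jumps of the force, zero limit velocity and time-dependent limit data. For constant data it improves the rate $\varepsilon|\ln\varepsilon|$ to $\varepsilon$, with the optimal constant.

## 1. Known results and what is new

The model, derived in [3] and scaled in [6], is

$$
\dot z_\varepsilon(t)+\int_0^\infty\psi'\Big(\frac{z_\varepsilon(t)-z_\varepsilon(t-\varepsilon a)}{\varepsilon}\Big)\rho(a,t)\,da=v(t),\qquad z_\varepsilon=z_p\ \text{ for }t\le0 .
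$$

Here $\psi$ is convex and $\rho\ge0$. If $\psi'$ jumps, the equation is read as a differential inclusion. The formal limit $z_0$ has velocity $\gamma(t)$ given by

$$
\gamma+\int_0^\infty\psi'(a\gamma)\rho(a,t)\,da=v(t).
$$

Milišić and Oelz [5] justified the limit for the linear equation without the term $\dot z_\varepsilon$. The later works [1, 7] also concern linear delay operators. For nonlinear forces, the best results and the only proofs I know are those of Milišić and Schmeiser [6], cited here with the numbering of the arXiv version.

They assume that $\psi$ is even and convex, $z_p$ is bounded and Lipschitz, $v\in C^1$, and $t\mapsto\rho(\cdot,t)$ is bounded and continuous in $L^1((1+a^2)da)$. Their main result is the convergence $z_\varepsilon\to z_0$, in the following forms.

- **Smooth case (Theorem 3.2).** If $\psi'$ is Lipschitz, then $z_\varepsilon\to z_0$ locally uniformly.
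- **Nonsmooth case (Theorem 4.2).** Suppose that $\psi$ is Lipschitz, $\psi'$ is Lipschitz between finitely many jumps, $v$ and $\rho$ are independent of time, $\rho$ is bounded, and $\gamma\neq0$. Then $\|z_\varepsilon-z_0\|_{C[0,T]}=O(\varepsilon|\ln\varepsilon|)$. Theorem 4.3 extends the convergence to data that tend to such constant data in $L^1$.
- **Large times (Theorems 3.3 and 4.4).** Let $\varepsilon=1$, and let the data approach constant data integrably in time. Then $z(t)=\gamma t+O(1)$ in the smooth case and $z(t)=\gamma t+o(t)$ in the nonsmooth case.

Their smooth proof uses a comparison principle, a stability estimate, a linearisation and a modulus-of-continuity estimate. Their nonsmooth proof uses measurable selections, a two-parameter splitting of the ages, a case analysis near the jumps and a generalised Gronwall lemma. It ends with a bound $C(\varepsilon|\ln\varepsilon|/\eta+T\eta/|\gamma|)$ with $\eta>0$ free, so as written it yields only the rate $\sqrt{\varepsilon|\ln\varepsilon|}$. Remark 4.1 of [6] leaves open the case of infinitely many jumps.

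**What is new.** We prove all these results with one inequality, (6) below. There is no linearisation, so the position of the jumps plays no role. We also obtain:

1. convergence for every convex potential whose derivative grows at most linearly, with time-dependent data and no condition on $\gamma$;
2. for $L$-Lipschitz $\psi$ and constant data, the sharp error bound $2L\varepsilon\int a\rho\,da$, uniformly in time;
3. the remainder $O(1)$ in place of $o(t)$ in the nonsmooth case;
4. uniqueness of solutions of the inclusion.

Examining a delay equation only when a quantity reaches its running maximum is Razumikhin's idea [4, Ch. 5]. Comparison arguments for these models appear in [5, 6]. Tilting by $\delta t$ is a standard device, also used in [6, Lemma 2.1]. Deducing convergence from monotonicity and consistency is in the spirit of [2]. No result from these references is used in the proofs.

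## 2. Statement

Fix $0<T<\infty$. Integrals in $a$ are over $(0,\infty)$ unless indicated. Assume that:

- $z_p$ is $L_p$-Lipschitz on $(-\infty,0]$;
- $\psi:\mathbb R\to\mathbb R$ is convex, and its one-sided derivatives satisfy $|\psi'_\pm(u)|\le A+B|u|$, with $A,B\ge0$.

By *data* we mean a pair $(v,\rho)$ with $v\in L^1(0,T)$, $\rho\ge0$ and $(1+Ba)\rho\in L^1((0,\infty)\times(0,T))$. A *path* is a function on $(-\infty,T]$ that equals $z_p$ on $(-\infty,0]$ and is absolutely continuous on $[0,T]$. Write

$$
D_\varepsilon z(a,t)=\frac{z(t)-z(t-\varepsilon a)}{\varepsilon}.
$$

A path $z$ is a *solution* with data $(v,\rho)$ if, for almost every $t\in(0,T)$,

$$
\int\psi'_-(D_\varepsilon z)\,\rho\,da\ \le\ v-\dot z\ \le\ \int\psi'_+(D_\varepsilon z)\,\rho\,da. \tag{1}
$$

The limit law is

$$
\int\psi'_-(a\gamma)\,\rho\,da\ \le\ v-\gamma\ \le\ \int\psi'_+(a\gamma)\,\rho\,da. \tag{2}
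$$

For differentiable $\psi$ these are the equations of Section 1. In general they are equivalent to the variational inequalities of [6]. Indeed, those say that $v-\dot z$, respectively $v-\gamma$, is a subgradient at $0$ of the convex function

$$
w\mapsto\int\big(\psi(u(a)+w)-\psi(u(a))\big)\rho\,da,
$$

where $u=D_\varepsilon z$, respectively $u=a\gamma$. By dominated convergence, its one-sided derivatives at $0$ are $\int\psi'_\pm(u)\rho\,da$.

**Theorem.** *Let $(v,\rho)$ be data such that $v$ and $\int\rho\,da$ are bounded on $[0,T]$. Then (2) has a unique solution $\gamma(t)$ for almost every $t$, and $\gamma$ is bounded and measurable. Let $z_0$ be the path with $\dot z_0=\gamma$, and put*

$$
K=\max(L_p,\|\gamma\|_\infty),\qquad g(a)=A+BKa .
$$

*Let $z_\varepsilon$ solve (1) with data $(v_\varepsilon,\rho_\varepsilon)$, and put*

$$
d_\varepsilon(t)=|v_\varepsilon-v|+\int g\,|\rho_\varepsilon-\rho|\,da,\qquad \Delta_\varepsilon=\int_0^Td_\varepsilon\,dt .
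$$

**(a)** *If $\Delta_\varepsilon\to0$ as $\varepsilon\to0$, then $z_\varepsilon\to z_0$ uniformly on $[0,T]$.*

**(b)** *If $v$ and $\rho$ are independent of time, then so is $\gamma$, and for every $\varepsilon>0$,*

$$
\max_{[0,T]}|z_\varepsilon-z_0|\ \le\ \Delta_\varepsilon+2\int\min(T,\varepsilon a)\,g(a)\rho(a)\,da .
$$

In the basic case $(v_\varepsilon,\rho_\varepsilon)=(v,\rho)$, both $d_\varepsilon$ and $\Delta_\varepsilon$ vanish.

## 3. Proof

The proof rests on the monotonicity of the slopes of a convex function:

$$
u>w\quad\Longrightarrow\quad\psi'_-(u)\ge\psi'_+(w). \tag{3}
$$

**Step 0: the limit velocity.** Fix $t$ with $\int(1+Ba)\rho\,da<\infty$, and let $\Phi_\pm(x)=x+\int\psi'_\pm(ax)\rho\,da$. The function $\Phi_+$ increases strictly from $-\infty$ to $+\infty$. By dominated convergence it is right-continuous, with left limits $\Phi_-$. Hence (2), which reads $\Phi_-(\gamma)\le v\le\Phi_+(\gamma)$, has the unique solution $\gamma=\min\{x:\Phi_+(x)\ge v\}$.

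This solution is measurable in $t$, because $\gamma\le x$ if and only if $\Phi_+(x)\ge v$. Comparing $a\gamma$ with $0$ in (3) and using (2) gives $|\gamma|\le|v|+A\int\rho\,da$.

**Step 1: the running maximum.** It suffices to bound $z_\varepsilon-z_0$ from above. The lower bound then follows by changing the signs of all positions and velocities and replacing $\psi(u)$ by $\psi(-u)$.

Fix $\delta\ge0$ and set

$$
y(t)=z_0(t)+\delta\max(t,0),\qquad e=z_\varepsilon-y,\qquad M(t)=\max_{s\le t}e(s).
$$

Both $e$ and $M$ vanish for $t\le0$. For $0\le s\le t$ we have $0\le M(t)-M(s)\le\int_s^t|\dot e|$. So $M$ is nondecreasing and absolutely continuous.

At almost every $t\in(0,T)$, the functions $M$ and $z_\varepsilon$ are differentiable, $\dot z_0=\gamma$, and (1) and (2) hold. Take such a $t$ with $\dot M(t)>0$. Then $e(s)\le M(s)<M(t)$ for every $s<t$, so $M(t)=e(t)$. The nonnegative function $M-e$ therefore has a minimum at $t$. We conclude that

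$$
\dot M(t)=\dot e(t),\qquad D_\varepsilon z_\varepsilon(a,t)>D_\varepsilon y(a,t)\quad\text{for all }a>0. \tag{4}
$$

**Step 2: the force at such a time.** Put

$$
w(a)=\min\{D_\varepsilon y(a,t),\ a\gamma(t)\}.
$$

Since $z_0$ is $K$-Lipschitz, $D_\varepsilon y\ge D_\varepsilon z_0\ge-Ka$. Hence $|w|\le Ka$ and $|\psi'_+(w)|\le g$. By (4), $D_\varepsilon z_\varepsilon>w$. Using first (1) and (3), then the definition of $d_\varepsilon$, and then (2), we get

$$
\begin{aligned}
\dot z_\varepsilon
&\le v_\varepsilon-\int\psi'_+(w)\rho_\varepsilon\,da\\
&\le d_\varepsilon+v-\int\psi'_+(w)\rho\,da\\
&\le d_\varepsilon+\gamma+\int\big(\psi'_+(a\gamma)-\psi'_+(w)\big)\rho\,da .
\end{aligned}
$$

The last bracket vanishes unless $D_\varepsilon y<a\gamma$, and it never exceeds $2g$. Since $\dot M=\dot z_\varepsilon-\gamma-\delta$,

$$
\dot M\le d_\varepsilon+2\int\mathbf 1_{\{D_\varepsilon y<a\gamma\}}\,g\rho\,da. \tag{5}
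$$

This is trivially true where $\dot M=0$, so it holds almost everywhere. Integrating, and using $z_\varepsilon-z_0\le M(T)+\delta T$, we obtain

$$
\boxed{\ \max_{[0,T]}(z_\varepsilon-z_0)\le\delta T+\Delta_\varepsilon+2\int_0^T\!\!\int\mathbf 1_{\{D_\varepsilon y<a\gamma\}}\,g\rho\,da\,dt.\ } \tag{6}
$$

**Step 3: the choice of $\delta$.** For (a), take $\delta>0$. For almost every $t$ and every $a>0$,

$$
D_\varepsilon y(a,t)\to a(\gamma(t)+\delta)>a\gamma(t)\qquad(\varepsilon\to0).
$$

So the indicator in (6) tends to zero almost everywhere. As $g\rho$ is integrable, dominated convergence gives $\limsup_{\varepsilon\to0}\max(z_\varepsilon-z_0)\le\delta T$. Now let $\delta\to0$.

For (b), take $\delta=0$. By Step 0, $\gamma$ is constant, so $D_\varepsilon y=a\gamma$ whenever $t\ge\varepsilon a$. For each $a$, the time integral of the indicator in (6) is therefore at most $\min(T,\varepsilon a)$. ∎

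## 4. The theorems of Milišić and Schmeiser

**Theorem 3.2 of [6].** Here $\psi'$ is $L'$-Lipschitz and $\psi'(0)=0$. Apply (a) on each bounded interval, with $A=0$, $B=L'$ and $\Delta_\varepsilon=0$.

**Theorem 4.2 of [6].** Here $\psi$ is $L$-Lipschitz, so we take $A=L$ and $B=0$, and then $g=L$. The Theorem gives existence and uniqueness of $\gamma$, and (b) gives

$$
\sup_{t\ge0}|z_\varepsilon(t)-z_p(0)-\gamma t|\le2L\varepsilon\int a\rho(a)\,da .
$$

This is stronger than $O(\varepsilon|\ln\varepsilon|)$. It holds for every convex Lipschitz $\psi$, and also when $\gamma=0$.

**Theorem 4.3 of [6].** For constant limit data $(v,\rho)$, part (b) gives

$$
\max_{[0,T]}|z_\varepsilon-z_0|\le2L\varepsilon\int a\rho\,da+\|v_\varepsilon-v\|_{L^1}+L\|\rho_\varepsilon-\rho\|_{L^1}\longrightarrow0 .
$$

That theorem is worded as having "the same conclusions" as Theorem 4.2. Our bound gives the rate $\varepsilon|\ln\varepsilon|$ whenever the data converge at that rate.

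Without a rate for the data, no rate can hold. To see this, take $\psi(u)=|u|$, $\rho_\varepsilon=\rho=\exp(-a)$, $v=2$ and $v_\varepsilon=2+\eta_\varepsilon$, where $\eta_\varepsilon\downarrow0$ arbitrarily slowly. The constant data $(v_\varepsilon,\rho)$ have limit velocity $1+\eta_\varepsilon$. Applying (b) to them gives $z_\varepsilon(T)-z_0(T)=\eta_\varepsilon T+O(\varepsilon)$.

**Theorems 3.3 and 4.4 of [6].** Let $z$ solve the problem on $[0,\infty)$ with $\varepsilon=1$ and data $(v,\rho)$. In addition to the standing assumptions recalled in Section 1, the hypotheses are

$$
\int(1+a)\rho_\infty\,da<\infty,\qquad\int_0^\infty|v-v_\infty|\,dt<\infty,\qquad\int_0^\infty\!\!\int a^k|\rho-\rho_\infty|\,da\,dt<\infty,
$$

with $k=1$ in the smooth case and $k=0$ in the Lipschitz case. Apply (b) with limit data $(v_\infty,\rho_\infty)$, and let $T\to\infty$:

$$
\sup_{t\ge0}|z(t)-z_p(0)-\gamma t|\le\int_0^\infty|v-v_\infty|\,dt+\int_0^\infty\!\!\int g|\rho-\rho_\infty|\,da\,dt+2\int a\,g\,\rho_\infty\,da .
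$$

In the Lipschitz case $g=L$, and all three terms are finite by hypothesis.

In the smooth case $g=L'Ka$, and the first two terms are finite by hypothesis. For the third, choose $t_n$ with $\int a|\rho(a,t_n)-\rho_\infty(a)|\,da\to0$. Then, for every $R>0$,

$$
\int_0^Ra^2\rho_\infty\,da=\lim_n\int_0^Ra^2\rho(a,t_n)\,da\le\sup_t\int a^2\rho(a,t)\,da<\infty .
$$

Thus $z(t)=\gamma t+O(1)$ in both cases.

## 5. Complements

Nothing in this section is needed for the proof of the Theorem.

### 5.1 The bound in (b) is sharp

Take $\psi(u)=|u|$, so that $g=1$. Take constant data with $v>\mu:=\int\rho\,da>0$, and $\Delta_\varepsilon=0$. Then $\gamma=v-\mu$, and (1) gives $\dot z_\varepsilon\le c:=v+\mu$. For $\lambda>0$ put

$$
z_p(t)=\min(\lambda|t|,cT),\qquad\theta=\frac{\lambda}{\lambda+c}.
$$

If $0<t<\min(T,\theta\varepsilon a)$, then $z_\varepsilon(t)\le ct<z_p(t-\varepsilon a)$, so $\psi'_+(D_\varepsilon z_\varepsilon)=-1$. Elsewhere $\psi'_+\le1$. Integrating the right inequality of (1) in time gives

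$$
z_\varepsilon(T)-z_0(T)\ge2\int\min(T,\theta\varepsilon a)\rho(a)\,da .
$$

For fixed $\lambda$, this shows that the error is not $o(\varepsilon)$. As $\lambda\to\infty$, the right side tends to the upper bound in (b). So both the rate and the constant $2$ are optimal.

### 5.2 Existence and uniqueness

**Proposition.** *For all data and every $\varepsilon>0$, problem (1) has exactly one solution.*

*Proof.* For uniqueness, let $z$ and $y$ be solutions, and run Step 1 with $e=z-y$. At almost every time with $\dot M>0$, relations (1), (3) and (4) give

$$
\dot z\le v-\int\psi'_+(D_\varepsilon y)\rho\,da\le\dot y .
$$

This contradicts $\dot M=\dot z-\dot y$. Hence $M\equiv0$, so $z\le y$. Exchanging the two solutions gives $z=y$.

For existence we regularise, as in [6]. Let $\bar u$ be the point of $[-n,n]$ nearest to $u$, and put

$$
f_n(u)=n\big(\psi(\bar u+1/n)-\psi(\bar u)\big)\in\big[\psi'_+(\bar u),\,\psi'_-(\bar u+1/n)\big].
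$$

Each $f_n$ is Lipschitz, and $|f_n(u)|\le A+B+B|u|$. If $u_n\to u$, all limit points of $f_n(u_n)$ lie in $[\psi'_-(u),\psi'_+(u)]$.

Picard iteration gives a path $z^n$ on $[0,T]$ with $\dot z^n=v-\int f_n(D_\varepsilon z^n)\rho\,da$. Since $|D_\varepsilon z^n(a,t)|\le2\varepsilon^{-1}\max_{[0,t]}|z^n|+L_pa$, there is $m\in L^1(0,T)$, independent of $n$, with

$$
|\dot z^n(t)|\le m(t)\Big(1+\max_{[0,t]}|z^n|\Big).
$$

Gronwall's inequality gives $|\dot z^n|\le Cm$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a path $z$. Integrate the equation for $z^n$ over any interval $[s,t]\subset[0,T]$ and apply Fatou's lemma from both sides. This shows that $z$ satisfies (1) integrated over every such interval, and hence almost everywhere. ∎

### 5.3 The explicit solution for a constant force

Uniqueness reduces Theorem 5.1 and Corollary 5.1 of [6] to a verification. There $\psi(u)=|u|$, $\varepsilon=1$, $v$ is constant, and $\rho(a,t)=\rho_\infty(a)\mathbf 1_{\{a<t\}}$, with $\rho_\infty$ positive, nonincreasing and integrable. By symmetry, let $v\ge0$. Put $\mu(t)=\int_0^t\rho_\infty\,da$. The claim is that the solution is the path with

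$$
\dot z(t)=\max\{v-\mu(t),0\}.
$$

While $\mu(t)<v$, this path is strictly increasing on $[0,t]$. Both integrals in (1) then equal $\mu(t)=v-\dot z$.

Now suppose that $\mu(t_1)=v$ and $t>t_1$, so that $\dot z(t)=0$. Since $D_1z\ge0$ for $a<t$, the right integral in (1) equals $\mu(t)\ge v$. Since $D_1z=0$ for $a<t-t_1$, the left integral is at most $\int_{t-t_1}^t\rho_\infty\,da\le\mu(t_1)=v$. Thus (1) holds, which proves the claim.
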